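# On the optimal rate for estimating the memory parameter of LARCH processes

Claude

*Autonomous unpublished manuscript*

We consider estimation of the memory parameter $d$ of a long-memory linear ARCH (LARCH) process from $n$ consecutive observations. An asymptotically normal estimator is constructed whose rate of convergence is $n/\sqrt{\log n}$, whatever the strength of the memory. The innovation density is unknown, and only second order stationarity is required. For Gaussian innovations and all sufficiently small values of the scale coefficient, no estimator converges faster, even if the other parameters are known. The minimax rate is therefore exactly $n/\sqrt{\log n}$. The information comes from the times at which the volatility nearly vanishes, and the logarithm from the unobserved past.

## 1. Introduction

Among the descendants of the ARCH model of Engle (1982), the LARCH model of Robinson (1991) is one of the few that combine an observation-driven volatility with long memory in the squares (Giraitis *et al.* (2000, 2004)). Two features have made inference difficult. The volatility can be arbitrarily close to zero, so that the Gaussian pseudo-maximum likelihood estimator is in general inconsistent (Francq and Zakoïan (2010), Truquet (2014)). Also, the influence of the unobserved past dies out slowly.

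Beran and Schützner (2009) regularized the likelihood and kept only its last $n^\beta$ terms, $\beta<1-2d$. They obtained asymptotic normality at rate $n^{\beta/2}$ and asked by how much the limiting rate $n^{1/2-d}$ can be improved. Grublytė *et al.* (2017) obtained the same rate for a quadratic ARCH model. Bardet (2021) states a central limit theorem with rate $\sqrt n$ for a least squares estimator based on absolute values, under a fourth moment condition and including long memory. To our knowledge, this is the fastest rate in the literature, and no lower bound is available.

The process is the stationary solution of
$$X_t=\varepsilon_t\sigma_t,\qquad \sigma_t=a+\sum_{j\ge1}b_jX_{t-j},\qquad b_j=cj^{d-1},\tag{1}$$
under the following assumptions:

(A) the $\varepsilon_t$ are i.i.d. with mean 0, variance 1 and a continuously differentiable density $f>0$ such that $(1+|x|)^3\{f(x)+|f'(x)|\}$ is bounded;

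(B) $\theta=(a,c,d)$ lies in a compact subset $\Theta$ of $\{a>0,\ c>0,\ 0<d<\bar d,\ \sum b_j^2<1\}$, where $\bar d<1/2$ is known.

Our purpose is to answer the question of Beran and Schützner for the memory parameter. We show that $d$ can be estimated from $X_1,\dots,X_n$ with an asymptotically normal error of order $\sqrt{\log n}/n$ (Theorem 2), and that this order cannot be improved (Theorem 3).

The rate has a heuristic explanation. About $N$ times $t\le n$ have $|\sigma_t|\le N/n$, and each gives an equation for the unknowns with accuracy $N/n$. To this accuracy, the contribution of the unobserved past is a polynomial in $t/n$ of degree about $\log n$. Eliminating it uses up about $\log n$ equations, so one needs $N\asymp\log n$. Averaging then leaves an error of order $(N/n)/\sqrt N$.

Fast rates caused by singularities are classical for independent data (Ibragimov and Has'minskii (1981)); see Sarantsev (2026) for observed variances close to zero. Remark 3 of Beran and Schützner (2009) already points out that their asymptotic variance may vanish together with the regularization constant.

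Section 2 studies the small values of $\sigma_t$. The estimator and the lower bound are treated in Section 3, and Section 4 contains final remarks. Technical lemmas are collected in the Appendix.

## 2. Small values of the volatility

### 2.1. Notation and elementary bounds

We take $n$ even and put
$$K=\lceil3\log n\rceil,\quad N_1=K^{10},\quad L=K^{20},\quad \nu=\tfrac12(\tfrac12-\bar d),\quad\gamma=\nu/10 .$$
Generic positive constants are denoted by $C$ and $\kappa$, and "w.h.p." means with probability tending to one. Statements that do not assume Gaussian innovations hold uniformly in $\theta\in\Theta$. The $\sigma$-field $\mathcal F_t$ is generated by the innovations, and any auxiliary random variables, up to time $t$. Define
$$S_t(u)=\sum_{j=1}^{t-1}j^{u-1}X_{t-j},\qquad D_t=S_t'(d),\qquad z_t=\frac{n\sigma_t}{c},\qquad \xi_t=X_{t-1}-\frac{\sigma_t}{c},$$
and let $D_t^\infty$ be $D_t$ with the sum extended to all $j\ge1$. Since $1^{u-1}=1$, the variables $\xi_t$, $D_t$ and $S_t(u)-S_t(u')$ are $\mathcal F_{t-2}$-measurable. We need three facts.

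(F1) Let $|\lambda_j|\le Cj^{\bar d-1}(1+\log j)^3$. Then $\sum\lambda_jX_{t-j}$ is bounded in $L^2$. Deleting from its Volterra series all terms containing an $\varepsilon_s$ with $s\le t-m$ changes it by at most $Cm^{-\nu}$ in $L^2$. Indeed, by orthogonality the squared change is at most
$$a^2m^{-2\nu}\sum_k\sum_{j_1,\dots,j_k}\lambda_{j_1}^2b_{j_2}^2\cdots b_{j_k}^2\,(j_1^{2\nu}+\dots+j_k^{2\nu})\le Cm^{-2\nu}.$$

(F2) By (F1) and Sobolev's inequality, $D_t^*=\sup_{0\le u\le\bar d}\{|S_t'(u)|+|S_t''(u)|\}$ is bounded in $L^2$. Hence $\max_{t\le n}D_t^*\le n^{0.6}$ w.h.p.

(F3) Let $P^*$ be the Taylor polynomial of degree $K$ at $3/4$ of $x\mapsto a/c+\sum_{s\ge0}(nx+s)^{d-1}X_{-s}$. It is $\mathcal F_0$-measurable. The supremum over $[1/2,1]$ of the $l$th Taylor term has $L^2$-norm at most $C3^{-l}$. Thus $P^*$ is bounded in probability on $[1/2,1]$, and w.h.p.
$$\max_{n/2<t\le n}\big|z_t-n\{S_t(d)+P^*(t/n)\}\big|\le1/n .$$

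### 2.2. Poisson approximation

Let $B=n^\gamma$, $m=\lceil\sqrt n\rceil$, $\chi(x)=1\wedge(B|x|-1)_+$ and
$$\pi_\chi(x,s)=\chi(x)f(x/s)/|s|,\qquad \pi_\chi(x,0)=0 .$$
Write this as $\chi(x)|x|^{-1}|y|f(y)$ with $y=x/s$. Then (A) shows that $\pi_\chi\le CB$ and that $\pi_\chi$ has Lipschitz constant at most $CB^2$. Define a measure on $\mathbb R^2$ by
$$\Pi_n(\cdot)=E\big[1\{(D_t^\infty,\xi_t)\in\cdot\}\,\pi_\chi(\xi_t,\sigma_{t-1})\big].$$
Call $t\in(m,n]$ *retained* if $|z_t|\le L$ and an auxiliary coin with success probability $\chi(X_{t-1})$ shows success. The index $i$ in Sections 2 and 3 always refers to the points of the following process.

**Proposition 1.** *On an extended probability space there is a Poisson process of points $(x_i,z_i,\varepsilon_i,D_i,\xi_i)$ in $(0,1]\times\mathbb R^4$, independent of $\mathcal F_0$ and with intensity $dx\,dz\,f(\varepsilon)d\varepsilon\,d\Pi_n$, such that w.h.p. the following holds. The map $i\mapsto t=\lceil nx_i\rceil$ is a bijection from the points with $|z_i|\le L$ to the retained times, and*
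$$(z_t,\varepsilon_t)=(z_i,\varepsilon_i),\qquad|D_t-D_i|+|X_{t-1}-\xi_i|\le Cn^{-\gamma}.$$
*An independent i.i.d. sequence may be adjoined to $\varepsilon_t$ as a further mark.*

**Proof.** We use sequential coupling, as in Serfling (1975). Round $(D_t,\xi_t)$ at random to a corner of its cell in $B^{-1}\mathbb Z^2$, with the bilinear interpolation weights $\mathbf p(D_t,\xi_t)$ as probabilities. Let $\Xi_t$ consist of $z_t$, $\varepsilon_t$ and the rounded mark if $t$ is retained, and let $\Xi_t=\emptyset$ otherwise. Given $\mathcal F_{t-2}$, its density off $\emptyset$ is
$$n^{-1}\pi_\chi(\xi_t+z/n,\sigma_{t-1})\,\mathbf p(D_t,\xi_t)\,f(\varepsilon),\qquad|z|\le L .$$
Let $\mu$ be the law whose density off $\emptyset$ is $n^{-1}f(\varepsilon)\int\mathbf p\,d\Pi_n$. The $\ell^1$-valued map $\pi_\chi\mathbf p$ has Lipschitz constant at most $CB^2$. By (F1),
$$E\|P(\Xi_t\in\cdot\mid\mathcal F_{t-m})-\mu\|\le CLB^2m^{-\nu}/n .$$

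Two given times are both retained with probability at most $C(BL/n)^2$. For lags of at least two, this follows from the density above. For lag one, the earlier time must satisfy $|\varepsilon_t|\ge n/(cBL)$, and Chebyshev's inequality applies.

Now compare the law of $(\mathcal F_0,\Xi_{m+1},\dots,\Xi_t)$ with the product of $\mu$ and the law of the preceding coordinates. Up to a factor 2, it suffices to do so on $\{\Xi_t\neq\emptyset\}$. There, the event that some time in $(t-m,t)$ is retained has mass at most $Cm(BL/n)^2$ under both laws. Off this event the preceding bound applies.

Summing over $t$, the sequence $(\Xi_t)$ is within total variation distance
$$CLB^2m^{-\nu}+CmB^2L^2/n\to0$$
of an i.i.d. sequence with law $\mu$ that is independent of $\mathcal F_0$. The latter is within $CB^2L^2/n$ of the rounded Poisson process on the cells $((t-1)/n,t/n]$, $t>m$. W.h.p., no point with $|z_i|\le L$ has $x_i\le m/n$. A maximal coupling completes the proof. $\square$

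### 2.3. Negative moments

The lower bound requires that small values of $\sigma_t$ are not too frequent. This is not automatic, because a small $\sigma_{t-1}$ switches off the noise that enters $\sigma_t$. Put $V_t=(|\sigma_{t-1}|+|\xi_t|)^{-1}$.

**Proposition 2.** *Let $\varepsilon_t$ be Gaussian. There are $\alpha>0$, $q>1$ and $c_0>0$, depending only on $\bar d$, such that for $c\le c_0$*
$$EV_t^q+E|\xi_t|^{-\alpha}<\infty,\qquad P(|\sigma_t|\le x\mid\mathcal F_{t-2})\le CxV_t\quad(x>0).\tag{2}$$

**Proof.** By scaling, let $a=1$. Apply Lemma 6 to $\Gamma=\sigma_0$ and $\Lambda=-c\xi_1=1+\sum b_{k+1}X_{-k}$. This gives the first moment bound, with $q=1+\alpha/2$. The second is Lemma 5(a).

The conditional density of $\sigma_t/c$ at $y$ is at most $C/(|\xi_t+y|+|\sigma_{t-1}|)$. This proves the last inequality when $xV_t\le c/2$, and otherwise it is trivial. $\square$

## 3. Estimation

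### 3.1. A preliminary estimator

Let $\psi(x)=(1-x^2)_+^4$ and $w(x)=1\wedge(|x|-1)_+$. Put
$$\bar\psi(y)=E\psi(cy\varepsilon_0),\qquad\Psi(e)=\int\bar\psi(y)\psi(y+e)\,dy .$$
The function $\bar\psi$ is even, has negative derivative on $(0,\infty)$, and is at most $C/(1+|y|)$. Hence $\Psi$ is even and strictly decreasing on $(0,\infty)$, and $\Psi''(0)=-\int\bar\psi'\psi'<0$.

In Sections 3.1 and 3.2, sums run over $n/2<t\le n$ and norms of polynomials are taken on $[1/2,1]$. For polynomials of degree at most $K$ we use the inequalities of Markov and Nikolskii,
$$\|g'\|_\infty\le CK^2\|g\|_\infty,\qquad\|g\|_\infty\le CK^2\|g\|_1 .$$

Let $\mathcal N$ be the set of pairs $\vartheta=(u,P)$ with $u\in[0,\bar d]\cap n^{-1}\mathbb Z$ and $P$ in a fixed maximal $K/n$-separated subset of $\{\deg P\le K,\ \|P\|_1\le n\}$. Put $s_t(\vartheta)=n\{S_t(u)+P(t/n)\}$. Two candidates are compared by
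$$T(\vartheta,\vartheta')=\sum_{t\text{ odd}}w(X_{t-1})\,\psi\Big(\frac{nX_t}{N_t}\Big)\Big\{\psi\Big(\frac{s_t(\vartheta)}{N_t}\Big)-\psi\Big(\frac{s_t(\vartheta')}{N_t}\Big)\Big\},$$
where $N_t=1\vee(|s_t(\vartheta)-s_t(\vartheta')|\wedge N_1)$. Define
$$\Upsilon(\vartheta)=\max_{\vartheta'\in\mathcal N}T(\vartheta',\vartheta),\qquad(\check d,\check P)=\sum_{\vartheta\in\mathcal N}\vartheta\,e^{-\Upsilon(\vartheta)}\Big/\sum_{\vartheta\in\mathcal N}e^{-\Upsilon(\vartheta)} .$$
Estimation by pairwise tests is due to Le Cam and Birgé. This way of combining the tests follows Baraud *et al.* (2017) and Baraud and Birgé (2020). A Poisson point is called odd or even according to the parity of $\lceil nx_i\rceil$.

**Theorem 1.** *Under (A) and (B), there is a constant $C_0$ such that w.h.p.*
$$n|\check d-d|+n\|\check P-P^*\|_1\le C_0K .$$
*Moreover, there is a pair $(\check h,\check g)$, determined by $\mathcal F_0$ and the odd Poisson points, such that w.h.p.*
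$$|n(\check d-d)-\check h|+\|n(\check P-P^*)-\check g\|_\infty\le n^{-\gamma/2}.$$

**Proof.** For $\vartheta=(u,P)$ write
$$h=n(u-d),\qquad g=n(P-P^*),\qquad\rho(\vartheta)=(|h|+\|g\|_1)\wedge K^8 .$$
The error $e_t(\vartheta)=s_t(\vartheta)-z_t$ is $\mathcal F_{t-2}$-measurable. Let $\pi_t=\pi_w(\xi_t,\sigma_{t-1})$, which is bounded, and
$$A(\vartheta)=n^{-1}\sum_{t\text{ odd}}\pi_t\,(|e_t(\vartheta)|\wedge N_1).$$

For $\mathcal F_{t-2}$-measurable $e$ and $N\ge1$, the Lipschitz property of $\pi_w$ and the boundedness of $y\bar\psi(y)$ give
$$E\Big[w(X_{t-1})\psi\Big(\frac{nX_t}N\Big)\psi\Big(\frac{z_t+e}N\Big)\Big|\,\mathcal F_{t-2}\Big]=\frac Nn\pi_t\Psi\Big(\frac eN\Big)+O\Big(\frac{N^2}{n^2}\Big),\tag{3}$$
uniformly in $e$. With $e=e_t(\vartheta)$ and $e'=e_t(\vartheta')$, we also have
$$N_t\{\Psi(e/N_t)-\Psi(e'/N_t)\}\ge\kappa N_t-C(|e|\wedge N_1)-C .$$
Indeed, if $N_t>1$ and $|e|\le N_t/4$, then $|e'|\ge3N_t/4$. In all other cases $N_t\le1+4(|e|\wedge N_1)$.

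The summands of $T$ are bounded by 1. By (3), their conditional second moments are at most $C\pi_tN_t/n+O(N_1^2/n^2)$. Also, $N_t\ge|e'|\wedge N_1-|e|\wedge N_1$. Form the exponential supermartingale of $-\lambda T$ along the odd times, for a small fixed $\lambda$. Given $\mathcal F_0$, with probability at least $1-e^{-x}$,
$$T(\vartheta,\vartheta')\ge\kappa A(\vartheta')-CA(\vartheta)-C(1+x).$$

By comparing volumes, $\log|\mathcal N|\le CK^2$, and at most $(2R+1)(1+2R/K)^{K+1}$ elements of $\mathcal N$ have $|h|+\|g\|_1\le R$. Hence, for every $\eta>0$,
$$\sum_{\vartheta\in\mathcal N}e^{-\eta\rho(\vartheta)}\le e^{C_\eta K}.\tag{4}$$
Take $x=\eta\{\rho(\vartheta)+\rho(\vartheta')\}+(2C_\eta+1)K$ with $\eta$ small, and use Lemma 1. W.h.p., for all pairs,
$$T(\vartheta,\vartheta')\ge\kappa\rho(\vartheta')-C\{A(\vartheta)+\rho(\vartheta)+K\}.\tag{5}$$

W.h.p., some $\vartheta_0\in\mathcal N$ has $|h|\le1$ and $\|g\|_1\le K$. Lemma 1 gives $A(\vartheta_0)\le CK$. Since $T$ is antisymmetric, (5) yields
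$$\Upsilon(\vartheta_0)\le CK,\qquad\Upsilon(\vartheta)\ge\kappa\rho(\vartheta)-CK .$$
The normalized weight of $\vartheta$ is thus at most $e^{CK-\kappa\rho(\vartheta)}$. As $|h|+\|g\|_1\le Cn^2$ on $\mathcal N$, the first claim follows from (4).

For the second claim, the same bound shows that candidates with $\rho>K^3$ have a total effect smaller than any power of $1/n$. If $\rho(\vartheta)\le K^3$ and $\rho(\vartheta')>K^5$, then (5) gives $T(\vartheta',\vartheta)<0=T(\vartheta,\vartheta)$. So only tests within $\{\rho\le K^5\}$ matter. On this set, (F2) and (F3) give
$$s_t(\vartheta)=z_t+hD_t+g(t/n)+O(n^{-1/4}).$$

A time contributing to such a test has $|X_{t-1}|>1$ and $|z_t|\le N_1+K^5|D_t|+CK^7$. The conditional density of $z_t$ on $\{|X_{t-1}|>1\}$ is at most $C/n$. The expected number of such times with $|z_t|>L$ is therefore at most
$$C\max_tK^5E[|D_t|;\,2K^5|D_t|>L]\le CK^{10}/L\to0 .$$
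So w.h.p. all contributing times are retained, and their number is $O_P(L)$.

The summands of $T$ are Lipschitz in $s_t(\vartheta)$, $s_t(\vartheta')$ and $X_{t-1}$. Replacing the retained times by the points of Proposition 1 thus changes all these tests by at most $n^{-3\gamma/4}$. Define $(\check h,\check g)$ as the weighted mean of $(h,g)$ over $\{\rho\le K^3\}$, computed from the modified tests. $\square$

### 3.2. Asymptotic normality

The final estimator uses the even times. It solves an estimating equation that remains unbiased when $\check P$ is wrong. Sample splitting for this purpose goes back to Bickel (1982) and Schick (1986).

Choose $M\le K$ and put $N=MK$. Let
$$\check s_t(u)=n\{S_t(u)+\check P(t/n)\},\qquad\check D_t=S_t'(\check d),\qquad w_t=w(X_{t-1})\psi(\check D_t).$$
Let $\bar D$ be the mean of $\check D_t$ over even $t$ with weights $w_t\psi(\check s_t(\check d)/N_1)$. Define
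$$U_t(u)=w_t\,\psi\Big(\frac{nX_t}N\Big)\,\psi'\Big(\frac{\check s_t(u)}N\Big)(\check D_t-\bar D),\qquad U=\sum_{t\text{ even}}U_t .$$
Let $\hat d$ be the smallest minimizer of $|U|$ on $|u-\check d|\le\sqrt MK/n$, and let
$$\hat s^2=\sum_{t\text{ even}}U_t(\hat d)^2\big/U'(\hat d)^2 .$$
Undefined ratios are set to zero. Both statistics depend only on $X_1,\dots,X_n$, $\bar d$ and $M$.

**Theorem 2.** *Assume (A) and (B). There is $M_0=M_0(\Theta,f)$ such that, if $M_0\le M\le K$, then uniformly in $\theta\in\Theta$*
$$\frac{\hat d-d}{\hat s}\xrightarrow{d}N(0,1),\qquad\text{and w.h.p.}\quad\kappa\le\frac{n\hat s}{\sqrt{M\log n}}\le C .$$
*In particular, for fixed $M\geq M_0$, we have $\hat d-d=O_P(\sqrt{\log n}/n)$.*

**Proof.** Regard $U$ as a function of $h=n(u-d)$. If $M_0$ is large, Theorem 1 shows that w.h.p. the search interval contains $\{|h|\le\sqrt MK/2\}$ and is contained in $\mathcal H=\{|h|\le2\sqrt MK\}$.

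Every contributing time has $|\check D_t|\le1$ and $|z_t|\le N_1+CK^3$, so it is retained. All summands are Lipschitz with constants bounded by powers of $K$. By Proposition 1 and Theorem 1, we may replace $\bar D$, $U$, $U'$ and $\sum U_t^2$ by the corresponding expressions in the even Poisson points. In these, $\check s_t$ becomes $z_i+hD_i+\check g(x_i)$ and $nX_t$ becomes $cz_i\varepsilon_i$. The error is $o_P(1/K^3)$, uniformly on $\mathcal H$.

Condition on $\mathcal F_0$ and the odd points. Then $\check g$ is fixed, with $\|\check g\|_1/N\le C/M$. The even points remain Poisson on a set $I\subset(1/2,1]$ of measure tending to $1/4$.

The measure $d\Pi'=w(\xi)\psi(D)\,d\Pi_n$ does not depend on $n$ once $B\ge2$. Let $D_0$ be the mean of $D$ under the normalized $\Pi'$, and let $\varsigma=\int(D-D_0)^2d\Pi'$. Given $\mathcal F_{t-4}$, the pair $(D_t^\infty,\xi_t)$ is an invertible affine function of $(X_{t-3},X_{t-2})$. On $\{\sigma_{t-3}\ne0\}$, which has positive probability, the latter pair has an almost everywhere positive density. Hence $\Pi'\neq0$ and $\varsigma>0$. By continuity in $\theta$, both are bounded away from zero on $\Theta$.

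Since the intensity is Lebesgue measure in $z$, we have $\bar D=D_0+O_P(N_1^{-1/2})$. Replacing $\bar D$ by $D_0$ therefore changes $U$ by $O_P(NN_1^{-1/2})=o_P(1)$. The changes in $U'$ and $N^{-1}\sum U_t^2$ are also $o_P(1)$. After this replacement, Campbell's formula gives
$$EU(0)=N\int_I\Psi'(\check g/N)\,dx\int(D-D_0)\,d\Pi'=0,\qquad EU'(0)=\varsigma\int_I\Psi''(\check g/N)\,dx,$$
and $\operatorname{var}U'(0)=O(1/N)$. Furthermore,
$$\operatorname{var}U(0)=N\int_I\Psi_2(\check g/N)\,dx\int w(\xi)\psi(D)(D-D_0)^2d\Pi',$$
where $\Psi_2(e)=\int E\psi(cy\varepsilon_0)^2\,\psi'(y+e)^2dy$.

The functions $\Psi''$ and $\Psi_2$ are bounded and Lipschitz, with $\Psi''(0)<0<\Psi_2(0)$. For large $M_0$ it follows that $-EU'(0)\asymp1$ and $\operatorname{var}U(0)\asymp N$. As $U(0)$ is a Poisson integral of a bounded function, it is asymptotically normal. The sum of its squared terms is $\{1+o_P(1)\}\operatorname{var}U(0)$.

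For $h\in\mathcal H$, only points with $|z_i+\check g(x_i)|\le2N$ contribute, and w.h.p. there are at most $CN$ of them. Thus $|U''|\le C/N$ on $\mathcal H$, and $U'$ varies there by at most $CM^{-1/2}$. For large $M_0$, we get $\kappa\le-U'\le C$ on $\mathcal H$ w.h.p.

Since $U(0)=O_P(\sqrt N)=o_P(\sqrt MK)$, the estimator is w.h.p. the unique zero $\hat h$ of $U$ in the search interval, and $\hat h=O_P(\sqrt N)$. Between $0$ and $\hat h$, $U'$ changes by $O_P(N^{-1/2})$ and $\sum U_t^2$ by $O_P(\sqrt N)$. Both assertions now follow from the mean value theorem. $\square$

**Remark 1.** Knowledge of $M_0$ can be avoided by letting $M$ tend to infinity arbitrarily slowly, at the price of the factor $\sqrt M$. The interval $\hat d\pm1.96\,\hat s$ has asymptotic level 95%.

### 3.3. Optimality of the rate

Let $P_\theta^n$ denote the law of $(X_1,\dots,X_n)$.

**Theorem 3.** *Let $\varepsilon_t$ be Gaussian. There is $c_0=c_0(\bar d)>0$ with the following property. For each $\theta_0=(a,c,d)$ with $a>0$, $0<c\le c_0$ and $0<d<\bar d$, there is a constant $C$ such that, for $0<\delta<1$ and $\theta_1=(a,c,d+\delta\sqrt{\log n}/n)$,*
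$$\limsup_{n\to\infty}\|P^n_{\theta_0}-P^n_{\theta_1}\|_{TV}\le C\sqrt\delta .$$

**Proof.** We compensate the change of $d$ by a shift of the unobserved innovations $\varepsilon^-=(\varepsilon_s)_{s\le0}$. Put $h=\delta\sqrt{\log n}$. Probabilities refer to $\theta_0$.

Burkholder's and Minkowski's inequalities give, for martingale differences and $p\ge2$,
$$\Big\|\sum\Delta_j\Big\|_p^2\le C_p\sum\|\Delta_j\|_p^2.\tag{6}$$
So any prescribed moment of $\sigma_t$ and $D_t$ is bounded if $c_0$ is small. By (2) and Hölder's inequality, we may assume that
$$\sup_tE(1+D_t^2)V_t\le C,\qquad\int(1+D^2)\,d\Pi_n\le C.\tag{7}$$

*Step 1: choice of the compensation.* Give the statistician the additional observations $Y_t=|z_t|e^{\zeta_t}$, where the $\zeta_t$ are independent $N(0,1)$ variables. This can only increase the total variation distance. Let $J=\lfloor\beta\log n\rfloor$, with $\beta$ from Lemma 3. Among real trigonometric polynomials on $[0,1]$ of degree at most $J$, let $g$ minimize
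$$\sum_{t\le n:\ Y_t\le K^{10}}\frac{\{D_t+g(t/n)\}^2}{Y_t^2}+\frac{\|g\|_2^2}{J}.\tag{8}$$
Thus $g$ is a function of the observations $(X,Y)$.

By (2), the expected number of times with $Y_t\le K^{10}$ and $|z_t|>L$ is at most $CK^{10}E[e^{-\zeta_1};e^{-\zeta_1}>K^{10}]\to0$. The expected number of times with $|z_t|\le L$ that are not retained is at most
$$CL\{m/n+E[V_t;|\xi_t|\le3/B]\}\to0 .$$
Hence Proposition 1 describes all times with $|z_t|\le L$, and these include all times in (8).

Put $Y_i=|z_i|e^{\zeta_i}$. The points $(x_i,Y_i)$ are Poisson with constant intensity $2e^{1/2}\Pi_n(\mathbb R^2)\asymp1$. Their marks $D_i$, $\varepsilon_i$, $\zeta_i$ and $\operatorname{sign}z_i$ are mutually independent. Here $\zeta_i$ is $N(-1,1)$ and the sign is symmetric.

Let $g^\circ$ minimize the analogue of (8) for these points. By Lemma 2,
$$E\Big[\sum_i\frac{\{D_i+g^\circ(x_i)\}^2}{Y_i^2}+\frac{\|g^\circ\|_2^2}J\Big]\le\frac CJ.\tag{9}$$
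The points with $Y_i>K^{10}$ have been included in (9). They are independent of $g^\circ$ and add only $O(K^{-10})$.

W.h.p., the number of terms in (8), and all $|D_i|$ and $1/Y_i$ occurring there, are bounded by powers of $K$. The quadratic form in (8) is at least $\|g\|_2^2/J$. The normal equations therefore give $\|g-g^\circ\|_\infty\le n^{-\gamma/2}$. By (9), the Fourier coefficients of $g$ have $\ell^1$-norm at most $K$ w.h.p.

*Step 2: change of measure.* Let $v=v(g)$ be the finitely supported sequence of Lemma 3. Let $p_r(x,y\mid\varepsilon^-)$ be the conditional density of $(X,Y)$ under $\theta_r$, and put
$$\ell=\log\frac{p_1(X,Y\mid\varepsilon^-+v)}{p_0(X,Y\mid\varepsilon^-)}-\langle v,\varepsilon^-\rangle-\frac{|v|^2}2 .$$
For fixed $(x,y)$, the shift $v$ is a constant. A translation of the Gaussian vector $\varepsilon^-$ shows that $E[e^\ell\mid X,Y]$ is the likelihood ratio of the observations. By Jensen's inequality, the total variation distance is at most $E(1-e^\ell)_+$. It remains to prove that
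$$\limsup P(|\ell|>\sqrt\delta)\le C\delta.\tag{10}$$

By Lemma 3, the last two terms of $\ell$ vanish in probability. By Lemma 3 and (F2), the volatility in the numerator is w.h.p. $\sigma_t(1+u_t)$, where
$$u_t=\frac{h\{D_t+g(t/n)\}}{z_t}+\frac{r_t}{\sigma_t},\qquad|r_t|\le\frac{2(n^{\nu/2}t^{-\nu}+n^{-\beta/2})}n .$$
Put $H_t=1+\varepsilon_t^2+|\zeta_t|$. If $|u_t|\le1/2$, the $t$th term of the conditional log-likelihood ratio equals
$$u_t(\varepsilon_t^2-1+\zeta_t)+O(u_t^2H_t).$$

*Step 3: the three contributions.* By (2), we have $E(|\sigma_t|^{-1}\wedge n^2)\le C\log n$, and w.h.p. $\min_{t\le n}|\sigma_t|\ge n^{-2}$. Hence $\sum|r_t|H_t/|\sigma_t|\to0$ in probability, and $r_t$ can be ignored.

Next consider the times with $|z_t|>L$. By (2) and (7),
$$\sum_tE\big[(1+D_t^2)z_t^{-2};\,|z_t|>L\big]\le C/L .$$
So their quadratic terms are $O_P(K^3/L)$. Expanding $g$ in its Fourier basis writes their linear term as a combination of $2J+2$ martingales with variances $O(1/L)$. The coefficients have $\ell^1$-norm at most $h(K+1)$, so this term vanishes too.

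For the times with $|z_t|\le L$, we pass to the Poisson points and to $g^\circ$, with an error $o_P(1)$. Then $u_i=h\{D_i+g^\circ(x_i)\}/z_i$. Since $z_i^{-2}=e^{2\zeta_i}Y_i^{-2}$, the independence of the marks and (9) give
$$E\sum u_i^2H_i^2\le Ch^2/J\le C\delta^2 .$$
The polynomial $g^\circ$ does not depend on the signs of the $z_i$. Conditioning on everything else shows that the linear term has mean zero and variance at most $C\delta^2$. The inequalities of Markov and Chebyshev give (10). $\square$

**Corollary 1.** *Let $\varepsilon_t$ be Gaussian and let $\Theta$ have an interior point with $c\le c_0$. Define*
$$\mathcal R_n(x)=\inf_{\tilde d}\sup_{\theta\in\Theta}P_\theta\big(|\tilde d-d|>x\sqrt{\log n}/n\big),$$
*where the infimum is over all estimators based on $X_1,\dots,X_n$. Then*
$$\lim_{x\to\infty}\limsup_n\mathcal R_n(x)=0,\qquad\lim_{x\to0}\liminf_n\mathcal R_n(x)\ge\tfrac12 .$$

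**Proof.** The first statement follows from Theorem 2. The second follows from Theorem 3 with $\delta=3x$ and Le Cam's two-point inequality. $\square$

## 4. Final remarks

The optimal rate for $d$ is much faster than $\sqrt n$, and it does not deteriorate as $d$ approaches $1/2$. It is attained without knowledge of $a$, $c$ or $f$. Under the conditions of Theorem 3, such knowledge would not improve it.

The results have three limitations. First, the upper bound covers the whole region of second order stationarity, but the lower bound is proved only for Gaussian innovations and $c\le c_0$. Smallness of $c$ enters through Proposition 2 and the existence of moments. Second, the optimal constant is not determined, and we do not treat the rates for $a$ and $c$. Third, the preliminary estimator searches a net of size $\exp\{O(\log^2n)\}$, and its tuning constants were chosen for the proofs. We make no claim about its behavior in moderate samples.

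## Appendix

**Lemma 1.** *In the notation of the proof of Theorem 1, w.h.p. for all $\vartheta\in\mathcal N$,*
$$\kappa\rho(\vartheta)-1\le A(\vartheta)\le C(K|h|+\|g\|_1+1).$$

**Proof.** Let $Q_t(u)=\{S_t(u)-S_t(d)\}/(u-d)$, extended by continuity. By (F3),
$$e_t=hQ_t(u)+g(t/n)+O(1/n).$$
The upper bound follows since $n^{-1}\sum D_t^*\le K$ w.h.p.

Divide $(n/2,n]$ into $K^5$ blocks of nearly equal length. We claim that w.h.p., for all blocks, all $u\in[0,\bar d]$ and all $(h,y)$ with $|h|+|y|=1$, the average over odd $t$ of
$$\pi_t\,\big(|hQ_t(u)+y|\wedge1\big)$$
is at least $\kappa$.

The stationary version of this variable has positive mean. Indeed, given $\mathcal F_{t-3}$ and $\sigma_{t-2}\ne0$, the variable $X_{t-2}$ has a positive density, and it enters both $\xi_t$ and $Q_t(u)$ with a nonzero coefficient. By compactness, the mean is bounded below.

By (F1) with $m=\lceil\sqrt n\rceil$, each block average differs from this mean by $O(m^{-\nu}+(mK^5/n)^{1/2})$ in $L^2$. We may therefore take a union bound over all blocks and over a grid of mesh $K^{-7}$ in $(u,h,y)$. By (F2), w.h.p. all block averages have Lipschitz constant at most $CK^6$ in these variables. This proves the claim.

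On a block, $g$ varies by at most $C\|g\|_1/K$. If $|h|+\|g\|_\infty\le N_1$, apply the claim by homogeneity, with $y$ a value of $g$ on the block. This gives $A\ge\kappa(|h|+\|g\|_1)-1$.

Otherwise, multiply $(h,g)$ by $N_1/(|h|+\|g\|_\infty)$, keeping $u$ fixed. This decreases $|hQ_t(u)+g(t/n)|$. The previous case and Nikolskii's inequality then give $A\ge\kappa N_1/K^2-1$. $\square$

**Lemma 2.** *Let $(x_i,Y_i)$ be a Poisson process on $[0,1)\times(0,y]$ with constant intensity at most $C$. Let the $D_i$ be independent i.i.d. marks with $ED_i^2\le C$. Then, for $J\geq 4$ and uniformly in $y$,*
$$E\min_g\Big[\sum_i\frac{\{D_i+g(x_i)\}^2}{Y_i^2}+\frac{\|g\|_2^2}J\Big]\le\frac CJ,$$
*where $g$ ranges over the real trigonometric polynomials of degree at most $J$.*

**Proof.** By adding a constant to $g$, we may assume $ED_i=0$. The minimum equals $D^T\{\operatorname{diag}(Y_i^2)+G\}^{-1}D$, where $G$ is the Gram matrix of the point evaluations for the norm $\|g\|_2^2/J$. By the Schur complement formula, the $i$th diagonal entry of the inverse is $(Y_i^2+1/\mathcal C_i)^{-1}$, where
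$$\mathcal C_i=\min\Big\{\sum_{j\ne i}g(x_j)^2/Y_j^2+\|g\|_2^2/J:\ g(x_i)=1\Big\}.$$
Let $\mathcal C$ be this minimum with the sum over all points and the constraint $g(0)=1$. By Mecke's formula (Last and Penrose (2017), Theorem 4.1) and rotation invariance, the expectation is at most
$$CE\int_0^\infty(Y^2+1/\mathcal C)^{-1}dY\le CE\,\mathcal C^{1/2}.$$

Identify the circle with $[-1/2,1/2)$ and extend the process to all $Y>0$, which increases $\mathcal C$. Put $\omega(x)=(1+J|x|)^{-3}$, and number the points so that $W_i=J\omega(x_i)/Y_i$ decreases. Then $W_i=\lambda/E_i$ with $\lambda\le C$, where the $E_i$ are the arrival times of a unit Poisson process. The $x_i$ are independent of the $W_i$ and have density proportional to $\omega$. With $S^2=1+\sum_{i\ge2}W_i^2$, we obtain
$$EW_1^{3/4}\le C,\qquad ES^{3/2}\le1+\sum_{i\ge2}EW_i^{3/2}\le C,\qquad E(J|x_1|)^{-1/2}\le C .$$

Let $l=\lfloor J/2\rfloor$ and $F(x)=\{\sin(\pi lx)/(l\sin\pi x)\}^4$, so that $F(x)\le C(1+J|x|)^{-4}$. We use two test functions,
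$$F(x)\qquad\text{and}\qquad F(x)\cos(\pi x)\,\frac{\sin\pi(x_1-x)}{\sin\pi x_1}.$$
The second vanishes at $x_1$ and is bounded by $C\{1+1/(J|x_1|)\}\omega(x)$. Therefore
$$J\mathcal C^{1/2}\le CS+C\min\Big(W_1,\frac S{J|x_1|}\Big)\le CS+C\Big(\frac{W_1S}{J|x_1|}\Big)^{1/2}.$$
The right-hand side has bounded mean by Hölder's inequality. $\square$

For $t\ge1$, let $R_t(\theta,\varepsilon^-)=\sum_{s\le0}b_{t-s}X_s$, regarded as a function of the past innovations.

**Lemma 3.** *In the setting of Theorem 3, with $c_0$ small, there are $\beta>0$ and a linear map $g\mapsto v(g)$ into the finitely supported sequences on $\{s\le0\}$ with the following property. W.h.p., for all $1\le t\le n$ and all trigonometric polynomials $g$ of degree at most $J=\lfloor\beta\log n\rfloor$ whose coefficients have $\ell^1$-norm at most $K$,*
$$\Big|R_t(\theta_1,\varepsilon^-+v)-R_t(\theta_0,\varepsilon^-)-\frac{ch}ng(t/n)\Big|\le\frac{n^{\nu/2}t^{-\nu}+n^{-\beta/2}}n,$$
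*and $|\langle v,\varepsilon^-\rangle|+|v|^2\le n^{-1/4}$.*

**Proof.** Fix $p\ge3/\gamma$. For small $c_0$, (6) applied to (1) shows that changing $\theta_0$ to $\theta_1$ changes $\sigma_s$ by $O(h/n)$ in $L^p$. It therefore changes $R_t$ by $O(ht^{-\nu}/n)$ in $L^p$, which is harmless by a union bound. From now on, $d$ and $b_j$ refer to $\theta_1$.

*Construction of $v$.* Let $m_0=30J$ and $r\le m_0$. Expansion in Legendre polynomials gives a polynomial $q_r$ with
$$\int_{1/2}^1q_r(u)u^l\,du=1\{l=r\}\quad(l\le2m_0),\qquad\|q_r\|_{C^1}\le C^{m_0}.$$
On $[y_0,2y_0]$ define
$$\phi_r(y)=y_0^{r+1}y^{-1-d}q_r(y_0/y)\Big/\binom{d-1}r .$$
Expand $(x+y)^{d-1}$ in powers of $x/y$ and use $1/(2l+2)\le|\binom{d-1}l|\le1$. For $0\le x\le1$ and a large constant $y_0$, this gives
$$\Big|\int(x+y)^{d-1}\phi_r(y)\,dy-x^r\Big|\le C^{m_0}y_0^{-m_0}\le e^{-m_0}.$$

Each Fourier basis function $g$ of degree at most $J$ is within $e^{-16J}$ of its Taylor polynomial of degree $m_0$. The Taylor coefficients have $\ell^1$-norm at most $e^{2\pi J}$. So there is a function $\phi$ on $[y_0,2y_0]$ with
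$$\|\phi\|_{C^1}\le e^{C_1J},\qquad\sup_{0\le x\le1}\Big|\int(x+y)^{d-1}\phi(y)\,dy-g(x)\Big|\le e^{-J}.$$
Choose $\beta\le\gamma$ with $C_1\beta\le\gamma$. Put $v_{-s}=ha^{-1}n^{-1-d}\phi(s/n)$, with $\phi=0$ outside its interval, and extend linearly in $g$. For admissible $g$, we have $\max|v_s|\le n^{-1-d+2\gamma}$. By Riemann approximation,
$$a\sum_sb_{t-s}v_s=\frac{ch}ng(t/n)+o(n^{-1-\beta/2}).$$
The last assertion of the lemma follows by applying Chebyshev's inequality to each basis function.

*Linearization.* Set $\varepsilon_u=0$ for $u>0$, so that $\sigma_t=a+R_t$ for $t\ge1$. Define
$$G_{s,t}=b_{t-s}+\sum_{s<u<t}G_{s,u}\,\varepsilon_u\,b_{t-u}.$$
Induction with (6) and $\sum_{i<j}b_i^2b_{j-i}^2\le Cc^2b_j^2$ gives $\|G_{s,t}\|_p\le2b_{t-s}$. Subtracting the recursions for the two noise sequences gives
$$\sigma_t(\varepsilon^-+v)-\sigma_t(\varepsilon^-)=\sum_{s<t}G_{s,t}\,v_s\,\sigma_s(\varepsilon^-+v).$$
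W.h.p., $|G_{s,t}|\le n^\gamma b_{t-s}$ and $|\sigma_s(\varepsilon^-)|\le n^\gamma$ for all $-2y_0n\le s<t\le n$. The left-hand side is then $O(n^{-1+4\gamma})$. Hence it equals
$$F_t+O(n^{-2+7\gamma}),\qquad F_t=\sum_sG_{s,t}v_s\sigma_s(\varepsilon^-).$$

Let $g$ be a basis function, so that $v$ is deterministic. By independence, $EF_t=a\sum b_{t-s}v_s$. The variable $F_t$ is affine in each $\varepsilon_u$, $u\le0$, with slope
$$\sum_{s\ne u}v_s\,\sigma_{s\wedge u}\,G_{s\wedge u,s\vee u}\,G_{s\vee u,t}.$$
The three random factors in each term are independent. The slope therefore has $L^p$-norm at most
$$C\max|v_s|\sum_{s\ne u}b_{|u-s|}b_{t-s\vee u}\le Chn^{-1+\gamma}b_{t-u},$$
where $s$ runs over the support of $v$. Inequality (6) now yields $\|F_t-EF_t\|_p\le Chn^{-1+\gamma}t^{-\nu}$. A union bound over $t$ and the basis functions, together with linearity, finishes the proof. $\square$

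The remaining lemmas prove Proposition 2, and their notation is local. Lemma 4 adapts the passage from reverse Hölder inequalities to negative moments for martingales (see Kazamaki (1994)). Lemma 6 integrates out single variables, as in the fractional moment method of Aizenman and Molchanov (1993). Let $e_1,e_2,\dots$ be independent $N(0,1)$ variables with natural filtration $\mathcal E_i$.

**Lemma 4.** *Let $Z_0>0$ and $Z_i=\|u_i+e_iv_i\|^2$ for $1\le i\le j$, where $u_i,v_i$ are predictable vectors in a Hilbert space. Suppose that:*

*(i) $\|u_i\|^2\le Z_{i-1}\le(1+\beta_i)\|u_i\|^2+\|v_i\|^2$, with predictable $\beta_i\ge0$ and $\sum\beta_i\le1$;*

*(ii) $E[(\sum_{l>i}\|v_l\|^2)^2\mid\mathcal E_i]\le C_2Z_i^2$ for all $i\ge0$.*

*Then $EZ_j^{-\alpha}\le CZ_0^{-\alpha}$, where $C$ and $\alpha\in(0,1/4]$ depend only on $C_2$.*

**Proof.** Let $Z_0=1$. We have $Z_i\le Z_{i-1}+2e_i\langle u_i,v_i\rangle+e_i^2\|v_i\|^2$. The Burkholder–Davis–Gundy inequality and (ii) give
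$$\|\max Z_i\|_2\le C+C\|\max Z_i\|_2^{1/2},$$
so that $EZ_j^2\le C$.

By (i), $Z_i\prod_{l\le i}(1+\beta_l)$ is a submartingale, and the product is at most 3. Let $T$ be the first $i\le j$ with $Z_i<1/6$, or $T=\infty$ if there is none. Optional stopping gives
$$1\le\tfrac12+3(EZ_j^2)^{1/2}P(T=\infty)^{1/2}.$$
Hence $P(T=\infty)\ge\kappa$.

For $x\le1/16$,
$$P(Z_i\le xZ_{i-1}\mid\mathcal E_{i-1})\le C\sqrt x\,\|v_i\|^2/Z_{i-1}.$$
Indeed, the event confines $e_i$ to an interval of length at most $2\sqrt{xZ_{i-1}}/\|v_i\|$. This suffices if $\|v_i\|^2\ge Z_{i-1}/2$. Otherwise $\|u_i\|^2\ge Z_{i-1}/4$, so the event also forces $|e_i|\ge\sqrt{Z_{i-1}}/(4\|v_i\|)$, and the Gaussian tail gives the bound.

Summing over $i\le T$ and using (ii), we get $P(T<\infty,Z_T\le x/6)\le C\sqrt x$. Thus $E[Z_T^{-1/4};T<\infty]\le C$. By Hölder's inequality,
$$E[Z_T^{-\alpha};T<\infty]\le1-\kappa/2$$
for small $\alpha$. Restarting at $T$ repeatedly yields $EZ_j^{-\alpha}\le6^\alpha\sum_r(1-\kappa/2)^r$. $\square$

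From now on, $a=1$, the innovations are Gaussian, $e_i=\varepsilon_{-i}$, and $c$ is small. Constants may depend on $\bar d$ but not on $c$.

For $\Lambda=\lambda_0+\sum_{k\ge1}\lambda_kX_{-k}$, put $\|\Lambda\|^2=\sum_{k\ge0}\lambda_k^2$. Substituting $X_{-l}=e_l\sigma_{-l}$ for $l=1,\dots,i$ gives $\Lambda=\lambda_0^{(i)}+\sum_{k>i}\lambda_k^{(i)}X_{-k}$, where
$$H_i=\lambda_i^{(i-1)},\qquad\lambda_0^{(i)}=\lambda_0^{(i-1)}+e_iH_i,\qquad\lambda_k^{(i)}=\lambda_k^{(i-1)}+e_iH_ib_{k-i}.\tag{11}$$
These coefficients are $\mathcal E_i$-measurable, and hence independent of $(X_{-k})_{k>i}$.

Let $\mathcal G$ be the class of functionals $\Gamma=1+\sum g_kX_{-k}$ with $(1-1/k)b_k\le g_k\le b_k$. It contains $\sigma_0$. For $\Gamma\in\mathcal G$, write $M_i=g_0^{(i)}$ and $G_i=g_i^{(i-1)}$. As in Lemma 3, $\|G_i\|_p\le2b_i$ for any given $p$ if $c$ is small.

Fix a small $\eta\le1/2$ and put $\eta_l=\eta(1-2^{-\nu})2^{-l\nu}$. For $2^l\le j<2^{l+1}$, let $Q_j=M_j-M_{2^l-1}$. Let $\tau$ be the first $j$ for which
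$$|Q_j|>\eta_l\qquad\text{or}\qquad|G_j|>\eta_l2^{-l/2}.$$
On $\{\tau\ge i\}$, we have $|M_r-1|\le\eta$ for $r<i$, and $\sum_{r<i}G_r^2\le\eta^2$.

For $k>i$, summation by parts gives
$$\Delta(i,k):=M_{i-1}b_{k-i}-g_k^{(i-1)}=b_k-g_k+\sum_{r=0}^{i-1}M_r(b_{k-r-1}-b_{k-r}).$$
Since $(1-d)x\le1-(1-x)^{1-d}\le x$ on $[0,1]$, it follows that on $\{\tau\ge i\}$
$$\frac14\,\frac ik\,b_{k-i}\le\Delta(i,k)\le3\,\frac ik\,b_{k-i},\qquad|G_i|\le5c.\tag{12}$$
The bound on $G_i$ comes from the same summation by parts.

Finally, let $\mathrm d(\Lambda,\Gamma)=\|\Lambda-\lambda_0\Gamma\|$ and
$$W_k^{(i)}=M_i\lambda_k^{(i)}-\lambda_0^{(i)}g_k^{(i)},\qquad k>i .$$
Then $\|W^{(0)}\|=\mathrm d(\Lambda,\Gamma)$. By (11), on $\{\tau\ge i\}$,
$$W_k^{(i)}=W_k^{(i-1)}+\frac{e_i}{M_{i-1}}\big\{G_iW_k^{(i-1)}+W_i^{(i-1)}\Delta(i,k)\big\}.\tag{13}$$

**Lemma 5.** *There is $\alpha\in(0,1/4]$ such that, for small $c$:*

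*(a) $E|\Lambda|^{-2\alpha}\le C\|\Lambda\|^{-2\alpha}$ for all $\Lambda$;*

*(b) if $\Gamma\in\mathcal G$ and $\mathrm d(\Lambda,\Gamma)=1$, then $E[\|W^{(j-1)}\|^{-2\alpha};\tau\ge j]\le Cj^2/c$.*

**Proof.** In both parts we verify condition (ii) of Lemma 4 at time 0. The conditional version at later times has the same proof.

(a) Take $Z_i=(\lambda_0^{(i)})^2+\sum_{k>i}(\lambda_k^{(i)})^2$ and $v_i=H_i(1,b_1,b_2,\dots)$. Condition (i) holds with $\beta_i=0$. By (6),
$$\|H_i\|_4^2\le2\lambda_i^2+C\sum_{l<i}\|H_l\|_4^2\,b_{i-l}^2 .$$
For small $c$, this gives $\sum\|H_i\|_4^2\le4Z_0$ and hence (ii). Moreover, $E\sum_{k>i}(\lambda_k^{(i)})^2\to0$ by dominated convergence, so $Z_i\to\Lambda^2$ in probability. Apply Lemma 4 and Fatou's lemma.

(b) Let $\omega_k=k$ for $k<j$, let $\omega_{2j}=48j/b_j$, and let $\omega_k=1$ otherwise. For $i<j$, take $Z_i=\sum_{k>i}\omega_k^2(W_k^{(i)})^2$, frozen after step $\tau$. By (13), for $i\le\tau$,
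$$u_i=(\omega_kW_k^{(i-1)})_{k>i},\qquad v_i=\big\{G_iu_i+W_i^{(i-1)}(\omega_k\Delta(i,k))_{k>i}\big\}/M_{i-1}.$$
By (12), $\omega_{2j}\Delta(i,2j)\ge3i$. Hence $\|v_i\|\ge2i|W_i^{(i-1)}|-2|G_i|\,\|u_i\|$, and (i) holds with $\beta_i=2G_i^2$.

Let $x_k=\omega_k\|\max_i|W_k^{(i)}|\|_4$, with the maximum over $i\le\tau$, $i<k\wedge j$. The Burkholder–Davis–Gundy inequality, (12) and (13) give
$$x_k\le\omega_k|W_k^{(0)}|+C(\eta+c)x_k+C\Big\{\sum_{i<k\wedge j}x_i^2\,(\omega_kb_{k-i}/k)^2\Big\}^{1/2}.$$
For small $\eta$ and $c$, the middle term can be absorbed. The sum of $(\omega_kb_{k-i}/k)^2$ over $k<j$ is at most $Cc^2$, and the sum over all $k$ is at most $C$. Squaring and summing, first over $k<j$ and then over all $k$, gives $\sum x_k^2\le CZ_0$.

Since $\sum\|v_i\|^2\le C\sum_k\omega_k^2\max_i(W_k^{(i)})^2$, condition (ii) follows. Finally, $Z_0\ge1$, and $Z_{j-1}\le\omega_{2j}^2\|W^{(j-1)}\|^2$ on $\{\tau\ge j\}$. Lemma 4 gives the claim. $\square$

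**Lemma 6.** *Let $s=1-\alpha/2$. For small $c$, the mean of $\Phi=|\Gamma|^{-s}|\Lambda|^{-\alpha}$ is bounded over all $\Gamma\in\mathcal G$ and $\Lambda$ with $\mathrm d(\Lambda,\Gamma)=1$.*

**Proof.** For $T\ge1$, let $\mathcal U$ be the supremum of $E(T\wedge\Phi)$ over such pairs. It is finite, and we show that $\mathcal U\le C+\mathcal U/2$ with $C$ independent of $T$.

On $\{\tau=\infty\}$, we have $|\Gamma|=\lim|M_i|\ge1/2$. Since $\|\Lambda\|\ge\kappa$, Lemma 5(a) bounds the contribution of this event by $C$.

*Covering the event $\{\tau<\infty\}$.* Suppose $2^l\le\tau<2^{l+1}$. Then some $j\in[2^l,\tau]$ satisfies
$$(1+|e_j|)|G_j|\ge\eta_l2^{-l-1},\qquad\text{and}\qquad|Q_j|\ge\eta_l/2\ \text{ or }\ |G_j|>\eta_l2^{-l/2}.$$
If $|G_\tau|>\eta_l2^{-l/2}$, take $j=\tau$. Otherwise, take the last $j\le\tau$ in the block with $|e_jG_j|\ge\eta_l2^{-l-1}$.

Define the predictable variable
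$$\Omega_j=\big(2|Q_j-e_jG_j|+2^{l/2+1}|G_j|\big)/\eta_l .$$
The conditions on $j$ imply $\Omega_j(1+|e_j|)\ge1$. Fix $p\ge7/\nu$. By (6), $\|\Omega_j\|_{2p}\le Ccj^{-\nu}$. We have shown that
$$1\{\tau<\infty\}\le C\sum_j1\{\tau\ge j\}\,j^2\,|G_j|^s\,\Omega_j^p\,(1+|e_j|)^{p+1}.\tag{14}$$

*Integration over $e_j$.* Assume $\tau\ge j$ and $G_j\ne0$. Write
$$\Gamma=A_1+G_j\sigma_{-j}e_j,\qquad\Lambda=A_2+H_j\sigma_{-j}e_j .$$
Here $A_1,A_2$ are functionals of $(X_{-k})_{k>j}$ with $\mathcal E_{j-1}$-measurable coefficients. Put
$$m_1=|A_1|+|G_j\sigma_{-j}|,\qquad m_2=|A_2|+|H_j\sigma_{-j}|,\qquad\Lambda'=A_2-(H_j/G_j)A_1 .$$
Let $E_j$ denote integration over $e_j$ with weight $(1+|e_j|)^{p+1}$. Since $s<1$, we have $E_j|\Gamma|^{-s}\le Cm_1^{-s}$ and $E_j|\Lambda|^{-s}\le Cm_2^{-s}$.

From $\Lambda'=\Lambda-(H_j/G_j)\Gamma$, we obtain
$$\Phi\le|\Lambda'|^{-\alpha}\big\{|\Gamma|^{-s}+|H_j/G_j|^\alpha|\Gamma|^{\alpha-s}|\Lambda|^{-\alpha}\big\}.$$
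Hölder's inequality and $|H_j/G_j|m_1\le|\Lambda'|+m_2$ now give
$$E_j\Phi\le Cm_1^{-s}\big(|\Lambda'|^{-\alpha}+|\Lambda''|^{-\alpha}\big),\qquad\Lambda''=A_2\pm H_j\sigma_{-j}.\tag{15}$$
Choose the sign so that $\|\Lambda''\|^2\ge\|A_2\|^2+H_j^2$. The vector $W^{(j-1)}$ is linear in $\Lambda$ and unchanged when a multiple of $\Gamma$ is subtracted. By (12), both $\|\Lambda'\|$ and $\|\Lambda''\|$ are therefore at least $\kappa\|W^{(j-1)}\|$.

*Returning to the class $\mathcal G$.* Let
$$\Theta_j=M_{j-1}\sigma_{-j}-A_1=\sum_{k>j}\Delta(j,k)X_{-k}.$$
By (12), $\|\Theta_j\|\ge c/8$, and both $\sigma_{-j}$ and $\sigma_{-j}-\Theta_j/(3j)$ belong to $\mathcal G$ after a time shift. Each of these two functionals $\Gamma'$ satisfies $|G_j\Gamma'|\le Cm_1$.

For any functional $\tilde\Lambda$ with constant term $\tilde\lambda_0$, the two distances $\mathrm d(\tilde\Lambda,\Gamma')$ add up to at least $|\tilde\lambda_0|c/(24j)$. Each of them is also at least $\|\tilde\Lambda\|-2|\tilde\lambda_0|$. So one of them is at least $\kappa c\|\tilde\Lambda\|/j$. Apply this to $\Lambda'$ and $\Lambda''$.

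The right-hand side of (15) is then at most
$$C|G_j|^{-s}(j/c)\big(1\vee\|W^{(j-1)}\|^{-\alpha}\big)(\Phi'+\Phi'').$$
Given $\mathcal E_{j-1}$, the variables $\Phi'$ and $\Phi''$ are time-shifted copies of variables in the definition of $\mathcal U$. Use Jensen's inequality for $x\mapsto T\wedge x$, the bound $T\wedge(yx)\le y(T\wedge x)$ for $y\ge1$, and then (14). The Cauchy–Schwarz inequality and Lemma 5(b) give
$$E[T\wedge\Phi;\tau<\infty]\le C\,\mathcal U\sum_jj^5c^{-2}(Ccj^{-\nu})^p\le Cc\,\mathcal U .$$
For small $c$, this is at most $\mathcal U/2$. Let $T\to\infty$. $\square$
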